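\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname=\relax
\expandafter\let\csname endequation*\endcsname=\relax
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sm}{\mathsf{s}}
\newcommand{\trc}{\operatorname{tr}}

\begin{document}
\title[A Bochner theorem for Hamiltonians with reflections]{The Dunkl oscillator and its relatives: a Bochner theorem for Hamiltonians with reflections in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to a Gaussian factor, the $N$th energy level of the Dunkl oscillator consists of all the orthogonal polynomials of degree $N$. The Hamiltonians with this property are classified in every dimension $n\geqslant2$, among those made of a positive kinetic term, a potential and exchange terms for an arbitrary finite group of affine transformations. Neither the metric nor the measure is prescribed. It is proved that, apart from the central inversion, only reflections can occur, that their coefficients are of inverse-square type, and that the couplings form an invariant multiplicity function. Root systems and Dunkl operators are thus consequences of the degeneracy. The solutions are products of Dunkl oscillators and of Laguerre systems on symmetric cones, together with compact sections of the latter. The Lorentz cones admit any reflection group, the orthants admit permutation groups, and the cones of higher rank admit no reflection. All solutions are maximally superintegrable. When the spectrum is linear, each level is irreducible under the Schwinger symmetries.
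\end{abstract}

\section{Introduction}
Genest, Ismail, Vinet and Zhedanov \cite{GIVZ1,GIVZ2} showed that the Dunkl oscillator in the plane is superintegrable, and that its energy levels are irreducible modules of an algebra obtained by the Schwinger construction. In that model, as in its extensions to other root systems \cite{Rosler,FH}, the Dunkl operators are given from the start. The present paper treats the converse problem, which is to find all Hamiltonians with exchange terms that are solvable and degenerate in the same way.

\subsection{Maximal degeneracy}
Let $n\geqslant 2$. Denote by $\cP$ the real polynomials on $\RR^n$, by $\cP_N$ those of degree at most $N$, and by $K$ the rational functions. Let $\mu$ be a probability measure with finite moments whose support lies in no algebraic hypersurface. Let $\cV_N$ be the orthogonal complement of $\cP_{N-1}$ in $\cP_N$.

Let $G$ be a finite group of affine transformations, acting by $R_wf=wf=f\circ w^{-1}$. We consider the operators
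\begin{equation}\label{L}
L=L_0+\sum_{w\in G,\,w\neq1}c_w(R_w-1),\qquad L_0=\sum_{i,j}a_{ij}\pd_i\pd_j+\sum_ib_i\pd_i,
\end{equation}
with $a_{ij}=a_{ji},b_i,c_w\in K$. A Hamiltonian with a scalar kinetic term, a potential and exchange terms takes the form $-L$ when it is conjugated by its ground state and shifted by a constant. We write $\Gamma(f,g)=\sum a_{ij}\,\pd_if\,\pd_jg$.

The pair $(L,\mu)$ is called \emph{maximally degenerate} if
\begin{itemize}
\item $L$ acts on each $\cV_N$ as a scalar $\lambda_N$, and these scalars are distinct;
\item the energies $-\lambda_N$ are bounded below, and the matrix $a=(a_{ij})$ is positive definite at some point.
\end{itemize}
The model of \cite{GIVZ1,GIVZ2} is an example, with $G=\mathbb{Z}_2^2$, $\lambda_N=-N$ and the weight $|x|^{2\mu_x}|y|^{2\mu_y}e^{-x^2-y^2}$.

\subsection{Earlier classifications}
Without exchange terms, the problem goes back to Bochner \cite{Bochner} in one variable and to Krall and Sheffer \cite{KS} in two. The Krall--Sheffer operators were later shown to be superintegrable \cite{HVYZ}. Planar diffusions with polynomial eigenfunctions are classified in \cite{BOZ}. For examples in more variables see \cite{DX,Xu,Xu2}; it is noted in \cite{Xu} that no classification was known there.

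With a reflection, Vinet and Zhedanov \cite{VZ} solved the problem for first-order operators in one variable. In several variables, the known characterizations of Dunkl operators start from commuting operators of a prescribed shape \cite{BFV} or from a Poincar\'e--Birkhoff--Witt property \cite{EG}. I know of no earlier classification of Bochner type with reflections in more than one variable.

\subsection{The models}\label{models}
Let $J=J_1\oplus\cdots\oplus J_p$ be a Euclidean Jordan algebra \cite{FK}, with product $\circ$ and open cone of squares $\mathcal C$. The simple ideal $J_i$ has dimension $n_i$, rank $r_i$, trace $\trc_i$ and determinant $\det_i$. For $r_i=1$ it is a line, whose coordinate is written $x_i$. For $r_i=2$ its cone is a Lorentz cone. For $r_i\geqslant3$ it consists of Hermitian matrices. An element $u\in J$ is identified with the function $x\mapsto\trc(u\circ x)$. There are two types of geometry, labeled by $\epsilon\in\{0,1\}$.
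\begin{itemize}
\item \emph{Linear type} ($\epsilon=0$). Here $\dim J+m=n$ and $\Omega=\mathcal C\times\RR^m$, with coordinates $(x,y)$. For $u,v\in J$ one sets $\Gamma(u,v)=u\circ v$, $\Gamma(u,y_j)=0$ and $\Gamma(y_i,y_j)=\delta_{ij}$.
\item \emph{Compact type} ($\epsilon=1$). Here $\dim J=n+1$, $m=0$ and $\Omega=\{x\in\mathcal C:\trc x=1\}$. One sets $\Gamma(u,v)=u\circ v-uv$.
\end{itemize}
A \emph{root} is a nonzero linear function $\alpha$ of one of the following kinds:
\begin{itemize}
\item[(a)] a linear form in $y$;
\item[(b)] a traceless element of an ideal $J_i$ of rank two;
\item[(c)] a difference $x_i-x_j$, where $J_i$ and $J_j$ have rank one.
\end{itemize}
The orthogonal reflection of $J\oplus\RR^m$ in a root preserves $\Omega$ and $\Gamma$.

Choose a finite group generated by such reflections. Let $S$ be the set of its reflections, and let $\alpha_s$ be the root of $s\in S$. Choose real numbers $k_s\neq0$, constant on conjugacy classes. Choose real numbers $\nu_1,\ldots,\nu_p$ such that $\nu_i-\nu_j\in\{0,\pm1\}$ whenever the reflection in $x_i-x_j$ belongs to $S$. Put
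\begin{equation}\label{rho}
\rho=e^{-\trc x-|y|^2/2}\prod_i({\det}_i\,x)^{\nu_i-n_i/r_i}\prod_{s\in S}|\alpha_s|^{2k_s},
\end{equation}
\begin{equation}\label{model}
L=\frac1\rho\sum_{i,j}\pd_i\,\rho\,a_{ij}\pd_j+\sum_{s\in S}\frac{\ell_s}{\alpha_s^2}(R_s-1),
\end{equation}
where, according to the kind of $\alpha_s$,
\begin{equation}\label{ell}
\ell_s=\begin{cases}
k_s|\alpha_s|^2&\text{(a)},\\
k_s\,\alpha_s\circ\alpha_s&\text{(b)},\\
k_s\big(x_i+x_j+(\nu_j-\nu_i)(x_i-x_j)\big)&\text{(c)}.
\end{cases}
\end{equation}
In each case $\ell_s\rho$ is invariant under $s$. The weight $\rho$ is integrable on $\Omega$ if, for instance, $k_s>0$ and $\nu_i>n_i/r_i-1$ for all $s$ and $i$.

\subsection{The main result: a Bochner theorem with reflections}
\begin{theorem}\label{main}
\textup{(i)} Suppose that $\rho$ is integrable on $\Omega$, and let $\mu$ be the probability measure proportional to $\rho$ on $\Omega$. Then the operator \eqref{model} acts on $\cV_N$ as $-N$ in the linear type, and as $-N(N+\kappa)$ in the compact type, where $\kappa+1=\sum_ir_i\nu_i+2\sum_sk_s$.

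\textup{(ii)} Every maximally degenerate pair is one of those in \textup{(i)}, up to an affine change of variables, a positive factor in $L$ and, when $\mu$ is symmetric under the inversion $-1$ through a point, the addition of a multiple of $R_{-1}-1$.
\end{theorem}

In particular, a constant kinetic term forces $J=0$. In that case $-L$ is conjugate to the Dunkl oscillator of a finite reflection group, up to the parity term. In the plane the complete list is the following.
\begin{center}
\begin{tabular}{lll}
\hline
$\Omega$ & $J$ & reflection group\\
\hline
plane & $0$ & trivial, $\mathbb Z_2$ or dihedral\\
half-plane & $\RR$ & trivial or $\mathbb Z_2$\\
quadrant & $\RR^2$ & trivial or $S_2$\\
disk & symmetric $2\times2$ matrices & trivial, $\mathbb Z_2$ or dihedral\\
triangle & $\RR^3$ & trivial, $S_2$ or $S_3$\\
\hline
\end{tabular}
\end{center}

The building blocks of the models are known. They appear in \cite{Rosler} for the oscillators, in \cite{BF,DX} for orthants, balls and simplices, in \cite{Xu} for Lorentz cones, and in \cite{FK,Meng} for symmetric cones. The models with $\nu_j=\nu_i+1$ come from sectors of mixed parity of the oscillator of type $B$, and on a segment they reduce to the little $-1$ Jacobi weight. The substance of the theorem is part (ii).

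The representation-theoretic picture of \cite{GIVZ2} then extends as follows.

\begin{theorem}\label{sym}
Each model of Theorem \ref{main}\textup{(i)} commutes with $2n-1$ differential--reflection operators whose principal symbols contain no reflection and are functionally independent. In the linear type, let $A_u^{\pm}=\frac12\big([L,[L,u]]\mp[L,u]\big)$ for linear functions $u$. Then the products $A_u^+A_v^-$ commute with $L$ and act irreducibly on each complexified level $\cV_N$.
\end{theorem}

\subsection{Outline}
Sections 2 to 6 determine the operator of an arbitrary maximally degenerate pair. In Section 2, the three-term recurrence is turned into an operator identity, a device that comes from the bispectral approach to Bochner's theorem \cite{GH}. In Section 3, a formal weight is built from $\mu$. In Section 4, the exchange terms are reduced to reflections. The kinetic term is found in Section 5 and the root system in Section 6. The measure is identified in Section 7, which completes the proof of Theorem \ref{main}. Theorem \ref{sym} is proved in Section 8.

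\section{The recurrence identity}
In this section the spectrum is computed, the exchange operators are shown to be isometries, and the poles of $L$ are located. The origin is taken at a fixed point of $G$.

Let $\mathcal D$ be the algebra of sums $T=\sum_wT_wR_w$, where the \emph{components} $T_w$ are differential operators with coefficients in $K$. Polynomials have arbitrary jets at finitely many distinct points. Hence the components of $T$ are determined by its action on $\cP$, and the same holds for sums over any finite set of affine transformations. Symbols are formed by replacing $\pd_i$ with $\xi_i$, and we put $h=\sum a_{ij}\xi_i\xi_j$.

\subsection{The spectrum}
Expand the coefficients of $L$ at infinity, so that $L=\sum_dL^{(d)}$ with $L^{(d)}$ homogeneous of degree $d$. For $f\in\cP_N$ one has $Lf-\lambda_Nf\in\cP_{N-1}$. Therefore $L^{(d)}=0$ for $d>0$, and $L^{(0)}$ acts as $\lambda_N$ on homogeneous polynomials of degree $N$.

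It follows that $L^{(0)}$ commutes with $GL_n(\RR)$. The finite set of group elements occurring in it is then stable under conjugation, so it is contained in $\{\pm1\}$. The two components are invariant differential operators, hence polynomials in $E=\sum x_i\pd_i$. Thus
\begin{equation*}
L^{(0)}=q(E)+\delta(R_{-1}-1),
\end{equation*}
where $\deg q\leqslant2$, $q(0)=0$, and $\delta=0$ if $-1\notin G$. The $\lambda_N$ are distinct and bounded above. After multiplying $L$ by a positive constant, we may therefore assume that
\begin{equation}\label{q}
q(N)=-N\quad(\epsilon=0)\qquad\text{or}\qquad q(N)=-N(N+\kappa)\quad(\epsilon=1).
\end{equation}
With the degree of a rational function defined by its growth at infinity, we have also obtained
\begin{equation}\label{infty}
\deg(a_{ij}+\epsilon x_ix_j)\leqslant1,\qquad \deg(c_{-1}-\delta)<0,\qquad \deg c_w<0\quad(w\neq-1).
\end{equation}

\subsection{The identity}
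Let $\cU=\cP_1$ be the space of affine functions. Orthogonality gives $u\cV_N\subset\cV_{N-1}+\cV_N+\cV_{N+1}$ for $u\in\cU$. Put $\sd T=LT-TL$ and $\sm T=LT+TL$. On the block of $T$ from $\cV_N$ to $\cV_M$, these operations act as $\lambda_M-\lambda_N$ and $\lambda_M+\lambda_N$. The polynomial
\begin{equation*}
\Phi(d,s)=d^2-1\quad(\epsilon=0),\qquad\Phi(d,s)=d^2+2s+1-\kappa^2\quad(\epsilon=1)
\end{equation*}
vanishes at $d=q(M)-q(N)$, $s=q(M)+q(N)$ when $M=N\pm1$. Consequently, for all $u\in\cU$,
\begin{equation}\label{five}
\sd\,\Phi(\sd+2\delta,\sm+2\delta)\,\Phi(\sd-2\delta,\sm+2\delta)\,u=0
\end{equation}
in $\mathcal D$, and
\begin{equation}\label{three}
\sd\,\Phi(\sd,\sm)\,u=0\qquad\text{if }\delta=0.
\end{equation}
The polynomial in \eqref{five} is $\sd(\sd^2+2\epsilon\sm)^2$ plus a combination of monomials $\sd^i\sm^j$ with $i\geqslant1$ and $i+2j\leqslant4$.

\begin{lemma}\label{iso}
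If $c_w\neq0$, then $w$ preserves $h$.
\end{lemma}
\begin{proof}
Write $L=L_0+C$, where $C$ has order zero, and expand the component of $w$ in \eqref{five}. Each term contains a factor $C$. The terms with at most three factors $L_0$ have order at most $6$. The other terms come from $\sd^5$, and they have order at most $7$ if their innermost commutator is $[L_0,u]$. There remains $\mathrm{ad}_{L_0}^4[C,u]$, whose symbol of order $8$ is $(h-wh)^4c_w(wu-u)$. It suffices to choose $u$ with $wu\neq u$.
\end{proof}

From now on $G$ is replaced by the subgroup $W$ generated by the $w$ with $c_w\neq0$. All its elements preserve $h$. The fixed hyperplane of a reflection $s\in W$ is called a \emph{mirror}, and its equation is written $\alpha_s=0$.

\subsection{The poles}
\begin{lemma}\label{poles}
The $a_{ij}$ are polynomials, and the poles of the $c_w$ lie on mirrors. Along the mirror of $s$, the functions $\alpha_s^2c_s$ and $c_w+c_{sw}$, $w\neq1,s$, are regular.
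\end{lemma}
\begin{proof}
Let $x_0$ be a generic point of an irreducible complex hypersurface $Z$. Arbitrary holomorphic germs at the points of $Wx_0$ can be approximated to any order by one polynomial. Since $L\cP\subset\cP$, Krull's intersection theorem shows that the part of $L$ attached to each point of the orbit maps holomorphic germs to holomorphic germs.

If $Z$ is not a mirror, then $x_0$ has trivial stabilizer and all coefficients are regular along $Z$. If $Z$ is the mirror of $s$, the stabilizer is $\{1,s\}$. For $w\neq1,s$, applying $c_wR_w+c_{sw}R_{sw}$ to a constant shows that $c_w+c_{sw}$ is regular.

The remaining part is $T=L_0+c+c_sR_s$, with $c=-\sum c_w$. Use linear coordinates $(t,z)$ in which $s$ is $t\mapsto-t$. Applying $T$ to $1$, $z_i$ and $z_iz_j$ shows that $c+c_s$, $b_{z_i}$ and $a_{z_iz_j}$ are regular. Applying it to $t$, $tz_i$, $t^2$ and $t^3$ then shows that
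\begin{equation*}
b_t+(c-c_s)t,\qquad a_{tz_i},\qquad a_{tt}+tb_t,\qquad 3ta_{tt}+t^2b_t
\end{equation*}
are regular. Hence $ta_{tt}$ is regular. By Lemma \ref{iso}, $a_{tt}$ is even in $t$, so it is regular. The regularity of $tb_t$ and of $t^2c_s$ follows.
\end{proof}

By \eqref{infty}, the formula
\begin{equation}\label{prod}
u\circ v=\Gamma(u,v)+\epsilon uv
\end{equation}
now defines a commutative product on $\cU$. It satisfies $1\circ u=\epsilon u$, and $W$ acts by automorphisms.

Each function $\Gamma(u,u)$ is concave. The set where $a$ is positive definite is therefore convex, as well as nonempty and $W$-invariant, so it contains a fixed point of $W$. We move the origin to that point; if $-1\in W$, it does not move. Then
\begin{equation}\label{pos}
a(0)\text{ is positive definite, and every mirror contains }0.
\end{equation}

\section{The formal weight}
No regularity of $\mu$ has been assumed. In this section a substitute for its density is constructed algebraically.

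\begin{lemma}\label{weight}
There are a closed rational $1$-form $\theta=\sum\theta_i\,dx_i$ and nonzero functions $m_w\in K$, $w\in W$, such that
\begin{equation}\label{pearson}
L_0=\sum_{i,j}(\pd_i+\theta_i)a_{ij}\pd_j,\qquad d\log m_w=\theta-w\theta,\qquad w(c_{w^{-1}})=m_wc_w.
\end{equation}
Moreover, $m_s\neq-1$ for every reflection $s\in W$.
\end{lemma}
\begin{proof}
Let $\mathcal A\subset\mathcal D$ be the algebra generated by $\cP$ and $L$. Taking adjoints with respect to $\mu$ defines an anti-involution $*$ of $\mathcal A$ that fixes $\cP$ and $L$. The nonzero $W$-invariant polynomials act locally nilpotently by commutators, so they form a left and right Ore set. Hence $*$ extends to the localization $\mathcal A'$, which is the subalgebra of $\mathcal D$ generated by $K$ and $L$.

We claim that $\mathcal A'=\mathcal D$. For $w'\neq w$, choose $u\in\cU$ with $w'u\neq wu$. The map $T\mapsto Tu-(w'u)T$ preserves $\mathcal A'$. Its cube kills the component of $w'$ in $L$, and it multiplies $c_wR_w$ by a nonzero function. Applying these maps for all $w'\neq w$ gives $R_w\in\mathcal A'$ whenever $c_w\neq0$. Thus $L_0\in\mathcal A'$. Since $[L_0,x_i]=2\sum_ja_{ij}\pd_j+b_i$ and $\det a\neq0$, the $\pd_j$ belong to $\mathcal A'$, which proves the claim.

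The adjoints of the relations $[\pd_i,f]=\pd_if$ and $R_wf=(wf)R_w$, for $f\in K$, give
\begin{equation*}
\pd_i^*=-\pd_i-\theta_i,\qquad R_w^*=R_w^{-1}m_w,
\end{equation*}
with $\theta_i,m_w\in K$. The $\pd_i^*$ commute, so $\theta$ is closed. The adjoint of $R_w\pd_\eta=\pd_{w\eta}R_w$, for a constant vector $\eta$, gives the second formula in \eqref{pearson}.

Comparing components in $L^*=L$ gives the third formula and $L_0^*=L_0$. The difference $L_0+\sum\pd_i^*a_{ij}\pd_j$ is then a self-adjoint vector field, hence zero. This is the first formula.

Finally, choose a nonzero invariant polynomial $f$ with $T=fR_s\in\mathcal A$. If $m_s=-1$, then $T^*T=-f^2$. This would give $\|T1\|^2=-\|f\|^2$, which is impossible.
\end{proof}

\section{The exchange terms}
It is shown in this section that $L$ differs from a differential operator by terms of Dunkl type and a multiple of the parity.

\subsection{A transport equation}\label{transport}
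Let $D$ be the Hamiltonian vector field of $h$, normalized so that $[L_0,T]$ has symbol $D\sigma$ when the differential operator $T$ has symbol $\sigma$. It has polynomial coefficients and commutes with $W$. On functions, $Df=2\sum a_{ij}\xi_i\pd_jf$.

By Lemmas \ref{iso} and \ref{weight}, $L_0-R_wL_0R_w^{-1}$ is the vector field with symbol $\frac12D\log m_w$. The commutator with $L_0$ therefore acts on the symbol of the component of $w$ as $m_w^{-1/2}Dm_w^{1/2}$.

Fix $w\neq1$ and $u\in\cU$, and put $v=wu-u$ and $g_w=m_w^{1/2}c_w$, with a local choice of square root. By induction on $i$, the identity component of $\sd^iu$ has order at most $i$ and symbol $D^iu$. Its component of $w$ has order at most $i-1$ and symbol
\begin{equation*}
m_w^{-1/2}\sum_{j=0}^{i-1}D^{i-1-j}\big(g_w\,D^jv\big).
\end{equation*}
Indeed, at each step $[c_wR_w,\,\cdot\,]$ applied to the identity component adds $c_wD^iv$, and the remaining terms involving $L-L_0$ have lower order.

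The operation $\sm$ raises these orders by two and multiplies the symbols by $2h$. The terms of order $4$ in the component of $w$ in \eqref{five} thus give
\begin{equation}\label{ode}
v\,D^4g_w+\sum_{j=0}^3p_j\,D^jg_w=0,
\end{equation}
where the $p_j$ are polynomials in $x$ and $\xi$.

\subsection{Reduction to reflections}
\begin{lemma}\label{refl}
One has $c_{-1}=\delta$, and $c_w=0$ unless $w$ is $-1$ or a reflection. For a reflection, $c_s=\ell_s/\alpha_s^2$ with $\ell_s\in\cU$.
\end{lemma}
\begin{proof}
Suppose that $w\neq1$ is not a reflection. By \eqref{pearson},
\begin{equation*}
g_w^2=m_wc_w^2=c_w\,w(c_{w^{-1}}).
\end{equation*}
The poles of this rational function lie on mirrors. Suppose that $Z=\{t=0\}$ is one of them. Near a generic point of $Z$ we have $g_w=t^{-r}g$, with $r>0$ and $g$ holomorphic and nonvanishing. Since $w$ does not fix $Z$ pointwise, $u$ can be chosen so that $v$ does not vanish identically on $Z$. By \eqref{pos}, neither does $Dt$. The first term in \eqref{ode} then has leading part
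\begin{equation*}
r(r+1)(r+2)(r+3)\,v\,g\,(Dt)^4\,t^{-r-4},
\end{equation*}
while the other terms are $O(t^{-r-3})$. This is a contradiction, so $g_w^2$ is a polynomial.

If $w\neq-1$, this polynomial has negative degree by \eqref{infty}, and so $c_w=0$. If $w=-1$, it equals $c_{-1}(x)c_{-1}(-x)$. Every mirror is stable under $-1$, so $c_{-1}$ has no pole, and \eqref{infty} gives $c_{-1}=\delta$.

Now let $s\neq s'$ be reflections. The product $s's$ is neither $1$ nor a reflection, so $c_{s's}$ is constant. By Lemma \ref{poles}, $c_s$ is regular along the mirror of $s'$, and $\alpha_s^2c_s$ is a polynomial. Its degree is at most one by \eqref{infty}, because $s\neq-1$ when $n\geqslant2$.
\end{proof}

\subsection{The Dunkl terms}\label{dunkl}
Let $S$ be the set of reflections with $c_s\neq0$. Let $\pd_s$ be the constant vector field defined by $su=u-(\pd_su)\alpha_s$ for $u\in\cU$. Since $Lu$ is a polynomial, \eqref{pearson} gives
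\begin{equation*}
\sum_{i,j}\theta_ia_{ij}\pd_ju\equiv\sum_{s\in S}\frac{\ell_s}{\alpha_s}\,\pd_su\pmod{\cP}.
\end{equation*}
As $s$ preserves $\Gamma$, one has $\Gamma(\alpha_s,u)=\frac12\Gamma(\alpha_s,\alpha_s)\,\pd_su$ on its mirror. By \eqref{pos}, $a$ is invertible at a generic point of the mirror. The polar part of $\theta$ there is consequently
\begin{equation*}
\frac{2\ell_s}{\Gamma(\alpha_s,\alpha_s)}\,\frac{d\alpha_s}{\alpha_s}.
\end{equation*}
The residue of a closed form is constant. Calling it $2k_s$, we obtain
\begin{equation}\label{res}
\ell_s=k_s\,\alpha_s\circ\alpha_s+\gamma_s\alpha_s,\qquad k_s,\gamma_s\in\RR.
\end{equation}

Define
\begin{align*}
B_s&=\frac{2k_s}{\alpha_s}\Gamma(\alpha_s,\cdot)+\frac{\ell_s}{\alpha_s^2}(R_s-1)\\
&=\ell_s\,\frac{R_s-1+\alpha_s\pd_s}{\alpha_s^2}+\frac{2k_s\Gamma(\alpha_s,\cdot)-\ell_s\pd_s}{\alpha_s}.
\end{align*}
In the last line, the first fraction maps $\cP_N$ to $\cP_{N-2}$ by Taylor's formula. The numerator of the second is a vector field that vanishes on the mirror, by \eqref{res}. Hence $B_s$ preserves $\cP_N$, and it acts on $\cP_N/\cP_{N-1}$ as $-2\epsilon k_sN$.

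With $\theta'=\theta-\sum_s2k_s\,d\log\alpha_s$, we have
\begin{equation}\label{split}
L=L'+\sum_{s\in S}B_s+\delta(R_{-1}-1),\qquad L'=\sum_{i,j}(\pd_i+\theta_i')a_{ij}\pd_j.
\end{equation}
The differential operator $L'$ preserves each $\cP_N$. It acts on $\cP_N/\cP_{N-1}$ as $q'(N)$, where $q'$ is given by \eqref{q} with $\kappa$ replaced by $\kappa'=\kappa-2\sum k_s$. In particular, there is a linear form $\tau$ on $\cU$ such that
\begin{equation*}
L'u=\tau(u)+q'(1)u\qquad(u\in\cU).
\end{equation*}

\section{The kinetic term}
In this section $(\cU,\circ)$ is shown to be a Jordan algebra, and $L'$ is computed. That the gradient pairing can produce a Jordan algebra is familiar from the theory of quadratic invariants \cite{MR}. Here $L'$ is not known to be symmetric for any measure, so only its formal symmetry is available.

\subsection{The Jordan identity}
\begin{lemma}\label{jordan}
The product \eqref{prod} is a Jordan product, and the trilinear form $\tau(u_1\circ(u_2\circ u_3))$ is symmetric.
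\end{lemma}
\begin{proof}
We first note that
\begin{equation}\label{geo}
D^3u+4\epsilon h\,Du=0\qquad(u\in\cU).
\end{equation}
If $\delta=0$, this is the leading symbol of \eqref{three}. If $\delta\neq0$, then $a$ is even by Lemma \ref{iso}. Hence $a_{ij}=a_{ij}(0)-\epsilon x_ix_j$, and a direct computation gives $D^2x_i=-4\epsilon hx_i$.

Let $X$ be the left-hand side of \eqref{three} formed with $L'$ and $\kappa'$ in place of $L$ and $\kappa$. By \eqref{geo} it has order at most two. The anti-involution $\pd_i\mapsto-\pd_i-\theta_i'$ fixes $L'$ and $u$, so it changes the sign of $X$. Therefore $X$ has order at most one.

Multiplication of functions identifies $\mathrm{Sym}^N\cU$ with $\cP_N$. Let $\Theta$ be the operator of degree $-1$ on $\mathrm{Sym}\,\cU$ that equals $L'-q'(N)$ in degree $N$. Put $q_j=q'(N+j)$, and let $l$ and $r$ denote left and right multiplication by $L'$. In degree $N$, the operator $\mathrm{ad}_\Theta^3u$ equals $F(l,r)u$, where
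\begin{align*}
F={}&(l-q_{-1})(l-q_0)(l-q_1)-3(l-q_{-1})(l-q_0)(r-q_0)\\
&+3(l-q_{-1})(r-q_{-1})(r-q_0)-(r-q_{-2})(r-q_{-1})(r-q_0).
\end{align*}
This polynomial equals $(l-r)\Phi(l-r,l+r)$, with $\kappa'$ in place of $\kappa$. Indeed, both have leading term $-r^3$ in $r$, and both reduce to $(l-q_{j-1})(l-q_j)(l-q_{j+1})$ at $r=q_j$ for $j=0,-1,-2$. These three values are distinct for generic $\kappa'$.

Thus $X=\mathrm{ad}_\Theta^3u$ on $\cP_N$. The right-hand side has degree $-2$, so $X$ kills $\cP_1$. Having order at most one, $X$ vanishes. We conclude that $\mathrm{ad}_\Theta^3u=0$.

To evaluate this commutator, use the series $e^\zeta$, $\zeta\in\cU$. For polynomial maps $f:\cU\to\cU$ and $\phi:\cU\to\RR$, define an operator on $\mathrm{Sym}\,\cU$ by $T_{f,\phi}e^\zeta=(f(\zeta)+\phi(\zeta))e^\zeta$. Then $u=T_{u,0}$ and $\Theta=T_{\zeta\circ\zeta,\tau}$. Since $f(\zeta)e^\zeta$ is the derivative of $e^\zeta$ in the direction $f(\zeta)$, one finds
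\begin{equation*}
[\Theta,T_{f,\phi}]=T_{\tilde f,\tilde\phi},\qquad\tilde f=2\zeta\circ f-\pd_{\zeta\circ\zeta}f,\qquad\tilde\phi=\tau(f)-\pd_{\zeta\circ\zeta}\phi.
\end{equation*}
Write $\zeta^1=\zeta$ and $\zeta^{j+1}=\zeta\circ\zeta^j$, and let $M_j$ be $\circ$-multiplication by $\zeta^j$. Three applications of the rule show that $\mathrm{ad}_\Theta^3u=0$ for all $u$ means
\begin{equation}\label{two}
2M_1^3+M_3=2M_1M_2+M_2M_1,\qquad\tau(\zeta\circ(\zeta\circ u))=\tau(\zeta^2\circ u).
\end{equation}

The first relation, applied to $\zeta$, gives $\zeta^2\circ\zeta^2=\zeta^4$. Differentiating this in $\zeta$ gives $4M_2M_1=M_3+M_1M_2+2M_1^3$. Comparison with \eqref{two} yields $M_1M_2=M_2M_1$, which is the Jordan identity.

The second relation, once polarized, says that each of the three cyclic permutations of $\tau(u_1\circ(u_2\circ u_3))$ is the mean of the other two. They are therefore equal.
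\end{proof}

\subsection{The two types}
Let $\epsilon=1$. The algebra $\cU$ has the unit $1$, and \eqref{pos} gives $(u\circ u)(0)>0$ for $u\neq0$. Thus $J=\cU$ is formally real, that is, Euclidean \cite{FK}. Evaluation of functions identifies $\RR^n$ with the hyperplane $\trc x=1$ of $J$.

Let $\epsilon=0$. Then $1\circ\cU=0$ and $\tau(1)=1$, while $(u\circ u)(0)>0$ for nonconstant $u$. Let $\cN$ be the radical of $\cU$, that is, its largest nil ideal. It contains $1$.

Take $u\in\cN$ with Jordan powers $u^j\neq0$ and $u^{j+1}=0$, and put $i=\lfloor j/2\rfloor+1$. The element $u^i$ has square zero, so it is constant. Hence $u^{i+1}=0$, which forces $j\leqslant2$ and shows that $u\circ u$ is constant. It follows that $u\circ v=\tau(u\circ v)1$ on $\cN$, and that this form is positive definite on $\cN/\RR1$.

By Lemma \ref{jordan}, the orthogonal space $\cN^\perp$ for the form $\tau(u\circ v)$ is an ideal. We have $\cN+\cN^\perp=\cU$ and $\cN\cap\cN^\perp=\RR1$. The product $\cN\circ\cN^\perp$ lies in $\RR1$ and is killed by $\tau$, so it is zero.

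The Wedderburn principal theorem for Jordan algebras \cite{Jacobson}, which provides a subalgebra complementary to the radical, gives $\cN^\perp=J\oplus\RR1$. The subalgebra $J$ is formally real, hence Euclidean, and $\cU=J\oplus\cN$ is a sum of ideals. Both ideals are stable under $W$, since $J=\cU\circ(\cU\circ\cU)$. Take an orthonormal basis $y_1,\ldots,y_m$ of $\cN\cap\ker\tau$. Evaluation then identifies $\RR^n$ with $J\times\RR^m$.

In both cases, $\Gamma$ is the kinetic term of Section \ref{models}.

\subsection{The differential part}\label{diffpart}
An associative bilinear form on a simple Euclidean Jordan algebra is a multiple of the trace form \cite{FK}. Hence $\tau=\sum\nu_i\trc_i$ on $J$, for some real $\nu_i$.

For $u\in J$, the vector field $\Gamma(u,\cdot)$ is $u\circ x-\epsilon u(x)x$. Its divergence is $\sum_i(n_i/r_i)\trc_iu-\epsilon(n+1)u$, and
\begin{equation*}
\Gamma(u,\log{\det}_i)=\trc_iu-\epsilon r_iu,\qquad\Gamma(u,\trc x)=(1-\epsilon)u.
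\end{equation*}
For $\rho'=e^{-\trc x-|y|^2/2}\prod_i(\det_ix)^{\nu_i-n_i/r_i}$, the operator $\rho'^{-1}\sum\pd_i\rho'a_{ij}\pd_j$ therefore acts by
\begin{equation}\label{drift}
u\mapsto\sum_i\nu_i\trc_iu-\Big(1-\epsilon+\epsilon\sum_ir_i\nu_i\Big)u,\qquad y_j\mapsto-y_j.
\end{equation}
This is also the action of $L'$, because $\tau(1)=-q'(1)$. The two operators coincide, so $\theta'=d\log\rho'$. Consequently $\theta=d\log\rho$, with $\rho$ of the form \eqref{rho}.

\section{The root system}
It remains to locate the $\alpha_s$ and to constrain the constants $k_s$, $\gamma_s$ and $\nu_i$.

\subsection{The roots}
A reflection $s\in S$ is an automorphism of $\cU$ whose $(-1)$-eigenspace is spanned by $\alpha=\alpha_s$. Thus $\alpha\in J$, or else $\epsilon=0$ and $\alpha\in\cN$.

If $\alpha\in\cN$, then $s$ fixes $J$ and acts on $y$ as a Euclidean reflection. The form $\theta-s\theta=d\log m_s$ vanishes at infinity, so the exponential factor in $\rho$ is invariant. Hence $s$ preserves $|y|^2$, and $\alpha$ is of kind (a).

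Suppose that $\alpha\in J$. If $u$ is fixed by $s$, then $\alpha\circ u\in\RR\alpha$. Multiplication by $\alpha$ therefore has rank at most two on $J$. Write $\alpha=\sum\beta_je_j$ in a Jordan frame. This multiplication has the eigenvalue $\beta_j$ on $e_j$, and the eigenvalue $(\beta_j+\beta_l)/2$ on the Peirce space $J_{jl}$. The latter space is nonzero exactly when $e_j$ and $e_l$ lie in the same simple ideal \cite{FK}.

Since $s\alpha=-\alpha$, the family $(\beta_j)$ is symmetric about zero. The bound on the rank then forces $\alpha=\beta(e_1-e_2)$, after renumbering, and $J_{1l}=J_{2l}=0$ for $l>2$. Hence $\alpha$ is of kind (b) or, after scaling, of kind (c). Automorphisms preserve the trace form, so $s$ is the orthogonal reflection in $\alpha$.

\subsection{The multiplicities}
The last relation in \eqref{pearson} reads $m_s=s(\ell_s)/\ell_s$. If $k_s=0$, then \eqref{res} gives $m_s=-1$, which Lemma \ref{weight} excludes. Thus $k_s\neq0$ for all $s\in S$.

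By \eqref{pearson} again, $\theta+d\log\ell_s$ is invariant under $s$. The same is then true of the exponents of the irreducible factors in
\begin{equation}\label{div}
\ell_s\prod_i({\det}_i)^{\nu_i-n_i/r_i}\prod_{s'\in S}\alpha_{s'}^{2k_{s'}}.
\end{equation}
The determinants are irreducible and are not roots. The reflection $s$ permutes them, and it maps roots to roots.

If $\gamma_s=0$, then $\ell_s$ is invariant. In kind (c), this gives $\nu_i=\nu_j$.

If $\gamma_s\neq0$, then $\ell_s$ and $s(\ell_s)$ are not proportional, so $\ell_s$ must be proportional to a root or to a determinant. It is not a root, because by \eqref{res} it has a nonzero constant term in kind (a) and a nonzero trace in kinds (b) and (c). Hence it is proportional to the coordinate of an ideal of rank one. This is possible only in kind (c), with $\ell_s=2k_sx_i$ or $\ell_s=2k_sx_j$. The invariance of \eqref{div} gives $\nu_j=\nu_i+1$ or $\nu_i=\nu_j+1$, respectively.

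Formula \eqref{ell} thus holds in all cases. In all cases, too, the product over the roots in \eqref{div} is invariant by itself. Therefore $sSs=S$ and $k_{ss's}=k_{s'}$. Every reflection of a finite real reflection group is conjugate to a member of any generating set of reflections. Hence $S$ is the set of all reflections of the group it generates, and $k$ is an invariant multiplicity function.

We have shown that $L$ is the operator \eqref{model} plus $\delta(R_{-1}-1)$. If $\delta\neq0$, then $m_{-1}=1$, so $\theta$ is invariant under $-1$. The inversion is an automorphism of $\cU$, so it preserves $\Omega$ and permutes the determinants. Both $\Omega$ and $\rho$ are then centrally symmetric.

\section{The measure}
In this section the proof of Theorem \ref{main} is completed by analytic continuation in the parameters. Put
\begin{equation*}
Q=\prod_i{\det}_i\,\prod_{s\in S}\alpha_s^2.
\end{equation*}
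Let $\rho_t=\rho Q^t$ on $\Omega$ and $\rho_t=0$ elsewhere. Let $L_t$ be the operator \eqref{model} with parameters $\nu_i+t$ and $k_s+t$. It is an affine function of $t$.

By \eqref{drift} and the computation of $B_s$ in Section \ref{dunkl}, the operator $L_t$ preserves each $\cP_N$. At $t=0$ it acts on $\cP_N/\cP_{N-1}$ by the scalar given in Theorem \ref{main}(i). For large real $t$, integration by parts and the invariance of $\ell_s\rho_t$ under $s$ give
\begin{equation}\label{symm}
\int(f\,L_tg-g\,L_tf)\,\rho_t=0\qquad(f,g\in\cP).
\end{equation}

\subsection{Existence}
Suppose that $\rho$ is integrable. Its moments are then finite. This is clear in the compact type, and in the linear type it follows from the homogeneity in $x$ and in $y$ of the non-exponential factors.

The left-hand side of \eqref{symm} is holomorphic for $\operatorname{Re}t>0$ and continuous up to $t=0$. Hence $L$ is symmetric. Since it preserves each $\cP_N$, it preserves each $\cV_N$ and acts there by the stated scalar. This proves part (i).

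\subsection{Uniqueness}
Let $(L,\mu)$ be maximally degenerate. The operator is known, and it must be shown that $\rho$ is integrable and proportional to $\mu$. The argument is modeled on Sokal's treatment of Riesz distributions \cite{Sokal}. If $\delta\neq0$, we add $\delta(R_{-1}-1)$ to $L_t$. This does not affect \eqref{symm}, because $\rho_t$ is then even.

We use the theorem on complex powers \cite{Atiyah,Bernstein}. Let $P_i$ be real polynomials, let $\sigma_i$ be real numbers, and let $O$ be a union of components of $\{\prod P_i\neq0\}$. Then $1_O\prod|P_i|^{\sigma_i+t}$, defined for large $\operatorname{Re}t$, extends meromorphically to $t\in\mathbb C$ with values in the tempered distributions.

Accordingly, near $t=0$ we have $\rho_t=t^{-j}(T+O(t))$ with $T\neq0$. Here $j\geqslant0$, because the continuation is given by the formula $\rho Q^t$ on $\Omega\cap\{Q\neq0\}$. The distribution $T$ is $e^{-\trc x-|y|^2/2}$ times a tempered distribution supported in $\overline\Omega$, and on that set the exponential decays at least like $e^{-c(|x|+|y|)}$ for some $c>0$. Therefore $T$ can be paired with polynomials, and its Fourier transform is holomorphic in a tube around $\RR^n$. In particular, $T$ is determined by its moments.

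Continuing \eqref{symm} with $f=1$ gives $T(Lg)=0$ for all $g\in\cP$. Since $\lambda_N\neq\lambda_0=0$ for $N\geqslant1$, the distribution $T$ vanishes on these $\cV_N$. Thus $T$ and $T(1)\mu$ have the same moments, and $T(1)\neq0$. The generating series of the moments of $\mu$ converges near zero, so $\mu$ has an exponential moment. The two Fourier transforms therefore agree, and $T=T(1)\mu$.

If $j>0$, then $T$ is supported in $\{Q=0\}$, contrary to the assumption on $\mu$. Hence $j=0$, and $\rho_0=T(1)\mu$ outside $\{Q=0\}$. This shows that $\rho$ is integrable on $\Omega$. By dominated convergence as $t\downarrow0$, the distribution $T$ is the measure with density $\rho$ on $\Omega$. Part (ii) is proved. \qed

\section{The symmetries}
Theorem \ref{sym} is proved in this section. Let $L$ be a model of Theorem \ref{main}(i), and write $u_j=\sd^ju$ for $u\in\cU$. As in Section \ref{transport}, the terms of order $j$ in $u_j$ contain no reflection and have symbol $D^ju$. The leading terms of the operators built below likewise contain no reflection. Symbols are considered over $\Omega$, where $a$ is positive definite. There the values of $u$ and $Du$, for all $u\in\cU$, determine the point of phase space.

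\subsection{Superintegrability: the linear type}
Relation \eqref{three} reads $u_3=u_1$. It follows that
\begin{equation*}
u_2-u,\qquad u_1v_2-u_2v_1,\qquad u_1v_1-uv_2-u_2v+uv
\end{equation*}
commute with $L$. Their symbols are
\begin{equation*}
D^2u,\qquad Du\,D^2v-D^2u\,Dv,\qquad Du\,Dv-u\,D^2v-v\,D^2u.
\end{equation*}

Suppose that $J\neq0$, and take $v=\trc x$. Then $D^2v$ is twice the part of $h$ that belongs to $J$, and it is positive on the hypersurface $Dv=1$. On this hypersurface, the three families of symbols determine successively $D^2u$, $Du$, $v$ and $u$, for all $u$. They therefore define an injective map on a manifold of dimension $2n-1$, and $2n-1$ of them are independent.

If $J=0$, then $u_2=u$ for linear $u$, by parity. The operators $u_1v_1-uv$ and $u_1v-uv_1$ commute with $L$. Their symbols span the functions $\xi_i\xi_j$ and $y_i\xi_j-y_j\xi_i$, which again have rank $2n-1$.

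\subsection{Superintegrability: the compact type}
The polynomial $\Phi_j=\sd^2+2j^2\sm+j^2(j^2-\kappa^2)$ kills the blocks from $\cV_N$ to $\cV_{N\pm j}$. Hence $\Phi_1\Phi_2T$ commutes with $L$ for $T=u$, $uv$ and $uv_1$.

By \eqref{geo}, the trajectories of $D$ have the form $x=c+\operatorname{Re}(ze^{i\omega t})$, with $c\in\RR^n$, $z\in\mathbb C^n$ and $\omega=2\sqrt h$. The symbol of $\Phi_1\Phi_2T$ is obtained by applying $(D^2+4h)(D^2+16h)$ to that of $T$. It is thus $64h^2$ times the mean of $u$, $uv$ or $u\,Dv$ over a period.

Together with $h$, these means determine $c$ and the matrix $(z_i\bar z_j)$, hence $z$ up to a phase. Their common level sets in $\{h>0\}$ have dimension at most one, so $2n-1$ of these symbols are independent.

\subsection{Irreducibility of the levels}
In the linear type, $A_u^\pm$ is the part of multiplication by $u$ that maps $\cV_N$ to $\cV_{N\pm1}$. The products $A_u^+A_v^-$ therefore commute with $L$, and the adjoint of $A_u^+A_v^-$ is $A_v^+A_u^-$. Identify the complexified $\cV_N$ with the homogeneous polynomials of degree $N$ by taking leading terms. Then $A_u^+$ is multiplication by $u$. For $u\neq0$ it is injective, so its adjoint $A_u^-$ is surjective.

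Let $N\geqslant1$, and let $M\subset\cV_N$ be invariant under all $A_u^+A_v^-$. Then so is $M^\perp$. The spaces $M'=\sum_vA_v^-M$ and $M''=\sum_vA_v^-M^\perp$ are orthogonal and span $\cV_{N-1}$. Each $A_u^+$ maps them into $M$ and $M^\perp$, respectively. The orthogonal projections $\Pi_N$ on $M$ and $\Pi_{N-1}$ on $M'$ thus satisfy
\begin{equation}\label{schur}
\Pi_N(uf)=u\,\Pi_{N-1}f\qquad\text{for all linear }u.
\end{equation}

For any two linear maps related in this way, one has $x_1\Pi_{N-1}(ug)=u\,\Pi_{N-1}(x_1g)$, where $x_1,x_2$ denote two of the coordinates. Taking $u=x_2$ shows that $\Pi_{N-1}(x_1g)=x_1\Pi_{N-2}g$ for some linear map $\Pi_{N-2}$. Relation \eqref{schur} then holds with $N-1$ in place of $N$. Descending to degree zero, we find that $\Pi_N$ is a scalar. Hence $M=0$ or $M=\cV_N$, and Theorem \ref{sym} is proved. \qed

\section{Conclusion}
The maximally degenerate Hamiltonians of the form \eqref{L} have been classified in every dimension $n\geqslant2$ and for every finite affine group. Apart from the parity, the exchange terms always come from a root system with an invariant multiplicity function. They are supported by three geometries only: Euclidean space, the Lorentz cones and the orthants. The Dunkl oscillators are the only solutions with a constant kinetic term. All solutions are superintegrable, and for a linear spectrum the Schwinger symmetries account for the whole degeneracy, as they do in the plane \cite{GIVZ2}.

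Two related questions are not settled here. The first concerns operators in which the reflections are multiplied by derivatives, as happens for the big $-1$ Jacobi polynomials and their two-variable extension \cite{VZ,GLVZ}. The second concerns measures carried by an algebraic subvariety, such as a sphere or a light cone.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Atiyah} Atiyah M F 1970 Resolution of singularities and division of distributions {\it Comm. Pure Appl. Math.} {\bf 23} 145
\bibitem{BF} Baker T H and Forrester P J 1998 Nonsymmetric Jack polynomials and integral kernels {\it Duke Math. J.} {\bf 95} 1
\bibitem{BOZ} Bakry D, Orevkov S and Zani M, Orthogonal polynomials and diffusion operators, arXiv:1309.5632
\bibitem{Bernstein} Bernstein I N 1972 The analytic continuation of generalized functions with respect to a parameter {\it Funct. Anal. Appl.} {\bf 6} 273
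\bibitem{Bochner} Bochner S 1929 \"Uber Sturm--Liouvillesche Polynomsysteme {\it Math. Z.} {\bf 29} 730
\bibitem{BFV} Buchstaber V M, Felder G and Veselov A P 1994 Elliptic Dunkl operators, root systems, and functional equations {\it Duke Math. J.} {\bf 76} 885
\bibitem{DX} Dunkl C F and Xu Y 2014 {\it Orthogonal Polynomials of Several Variables} 2nd edn (Cambridge University Press)
\bibitem{EG} Etingof P and Ginzburg V 2002 Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism {\it Invent. Math.} {\bf 147} 243
\bibitem{FK} Faraut J and Kor\'anyi A 1994 {\it Analysis on Symmetric Cones} (Oxford University Press)
\bibitem{FH} Feigin M and Hakobyan T 2015 On Dunkl angular momenta algebra {\it J. High Energy Phys.} JHEP11(2015)107
\bibitem{GIVZ1} Genest V X, Ismail M E H, Vinet L and Zhedanov A 2013 The Dunkl oscillator in the plane I {\it J. Phys. A} {\bf 46} 145201
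\bibitem{GIVZ2} Genest V X, Ismail M E H, Vinet L and Zhedanov A 2014 The Dunkl oscillator in the plane II: representations of the symmetry algebra {\it Commun. Math. Phys.} {\bf 329} 999
\bibitem{GLVZ} Genest V X, Lemay J-M, Vinet L and Zhedanov A 2015 Two-variable $-1$ Jacobi polynomials {\it Integral Transforms Spec. Funct.} {\bf 26} 411
\bibitem{GH} Gr\"unbaum F A and Haine L 1997 A theorem of Bochner, revisited, in {\it Algebraic Aspects of Integrable Systems} (Birkh\"auser)
\bibitem{HVYZ} Harnad J, Vinet L, Yermolayeva O and Zhedanov A 2001 Two-dimensional Krall--Sheffer polynomials and integrable systems {\it J. Phys. A} {\bf 34} 10619
\bibitem{Jacobson} Jacobson N 1968 {\it Structure and Representations of Jordan Algebras} (American Mathematical Society)
\bibitem{KS} Krall H L and Sheffer I M 1967 Orthogonal polynomials in two variables {\it Ann. Mat. Pura Appl.} {\bf 76} 325
\bibitem{MR} Mendes R and Radeschi M 2020 Singular Riemannian foliations and their quadratic basic polynomials {\it Transform. Groups} {\bf 25} 251
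\bibitem{Meng} Meng G, Euclidean Jordan algebras, hidden actions, and $J$-Kepler problems, arXiv:0911.2977
\bibitem{Rosler} R\"osler M 1998 Generalized Hermite polynomials and the heat equation for Dunkl operators {\it Commun. Math. Phys.} {\bf 192} 519
\bibitem{Sokal} Sokal A D 2011 When is a Riesz distribution a complex measure? {\it Bull. Soc. Math. France} {\bf 139} 519
\bibitem{VZ} Vinet L and Zhedanov A 2011 A Bochner theorem for Dunkl polynomials {\it SIGMA} {\bf 7} 020
\bibitem{Xu} Xu Y, Orthogonal polynomials and Fourier orthogonal series on a cone, arXiv:1905.07587
\bibitem{Xu2} Xu Y, Orthogonal polynomials which are eigenfunctions of a partial differential operator, arXiv:2609.01751
\end{thebibliography}
\end{document}
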